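\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\title[The CR vector bundle problem]{A linear argument for the CR vector bundle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\ov}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\dbm}{\overline\partial_M}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hf}{\frac12}
\newcommand{\e}{\epsilon}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gong and Webster on local CR frames
for integrable vector bundles over a strongly pseudoconvex real hypersurface
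$M$ in $\mathbf C^n$, $n\geq4$. A weight in one complex variable turns Henkin's
kernel into a homotopy formula that has no boundary integrals and is bounded
on a fixed domain. The frame is then the sum of a Neumann series.

One interior estimate yields all the regularity statements, in a stronger
form. The frame is of H\"older--Zygmund class $\Lambda^{a+\frac12}$ whenever
the connection is of class $\mathcal C^a$ and $M$ is of class
$\mathcal C^{a+2}$, for any real $a\geq0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The purpose of this paper is to give a short proof of the next theorem.

\begin{thm}\label{main}
Suppose that $n\geq4$, that $M\subset\cc^n$ is a $\cC^2$ strongly pseudoconvex
real hypersurface, and that $\omega$ is an $m\times m$ matrix of continuous
$(0,1)$-forms on $M$ with $\dbm\omega=\omega\wedge\omega$. Then every point of
$M$ has a neighborhood carrying an invertible matrix $A\in\cC^{1/2}$ with
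$\dbm A=-A\omega$. The same matrix lies in $\Lambda^{a+\hf}$ for every real
$a\geq0$ such that $\omega\in\cC^a$ and $M\in\cC^{a+2}$. In particular,
\begin{itemize}
\item[$a)$] for real $a>0$, the conditions $\omega\in\cC^a$, $M\in\cC^{a+2}$
imply $A\in\cC^a$;
\item[$b)$] for an integer $k>0$, the conditions $\omega\in\cC^k$,
$M\in\cC^{k+2}$ imply $A\in\cC^{k+\hf}$.
\end{itemize}
\end{thm}

Here $\dbm$ acts on currents and $\Lambda^b$ is the H\"older--Zygmund class;
see section~\ref{sec2}. The existence of $A$ and part $a)$ are due to Gong and
Webster~\cite[Theorem~1.1]{GW2}, as is part $b)$ under the stronger hypothesis
$M\in\cC^{k+\frac52}$. Geometrically, $\omega$ is the $(0,1)$-part of a
connection matrix in a frame $e$, and the equation for $A$ says that $Ae$ is a
frame of CR sections.

The problem was treated by Webster~\cite{We91} with the Nash--Moser method,
and the regularity was improved by Ma--Michel~\cite{MM95}. Gong and
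Webster~\cite{GW1}, \cite{GW2} replaced that method by a KAM iteration. Their
tool is the local homotopy formula of Henkin~\cite{He77} (see
also~\cite{We89}). They estimate it on shrinking domains, with constants that
blow up, and quadratic convergence absorbs these constants. They remark
in~\cite{GW1} that a linear argument might exist, but that their estimates do
not allow one. For the analogous problem over domains in $\cc^n$, see
Gong~\cite{Go25}.

\medskip

Our proof is linear, and its ingredients are these. After a dilation and a
Cayley transform, $M$ is close to the sphere $|z|=2$ in the region
$|z^n|<3/2$, and the given point lies on $z^n=0$. Put
$U=M\cap\{|z^n|<1\}$ and $\|\varphi\|_*=\sup_U(1-|z^n|^2)^{1/2}|\varphi|$.
We construct operators with
\[
\varphi=\dbm P\varphi+Q\dbm\varphi\quad\text{on }U
\]
for $(0,1)$-forms $\varphi$, and we prove two estimates.
\begin{itemize}
\item[$(i)$] $P$ and $Q$ are bounded in $\|\cdot\|_*$
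(Proposition~\ref{sup}).
\item[$(ii)$] If $M\in\cC^{a+2}$ and $\varphi\in\cC^a$, then
$P\varphi\in\Lambda^{a+\hf}$, locally in $U$ (Proposition~\ref{gain}).
\end{itemize}
The dilation makes $\omega$ small. So by $(i)$ the equation $A=I-P(A\omega)$
has a solution, and this solution satisfies $\dbm A=-A\omega$. Its regularity
is read off afterwards from $(ii)$. Since $(ii)$ is applied only finitely many
times, its constants play no role. Thus we need no rapid iteration, no boundary
integrals, no counting of derivatives, and no H\"older inequalities on varying
domains. The homotopy formula itself is derived in Appendix~\ref{app} from an
algebraic identity. Apart from calculus, we quote only Friedrichs' lemma and
the elementary properties of H\"older--Zygmund classes listed in
section~\ref{sec2}.

\medskip

Several devices come from earlier work. Without its weight, our kernel is
Henkin's. Solutions of $\dbm u=\varphi$ were estimated without shrinking by
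Henkin~\cite{He77} and Shaw~\cite{Sh90}, and Ma--Michel~\cite{MM93} estimated a
modified homotopy formula without shrinking, at the cost of an extra
derivative. The weight is of the type introduced by
Berndtsson--Andersson~\cite{BA82}. We handle it by Andersson's
formalism~\cite{An03} (see also~\cite{Gt06}) and a case of the Forelli--Rudin
inequality~\cite{FR74}. In one complex variable the integral equation for $A$
is classical; see~\cite[\S2.2.2]{DK90}.

From~\cite{GW2} we take the dilation, the use of Friedrichs' lemma, the
averaging over rotations in the residue computation, and the remark that the
kernel of $P$ contains no second derivatives of the defining function at $z$.
We also use the approximate Heisenberg transformation, as
in~\cite{BB87}, \cite{MM93} and~\cite{GW2}. Henkin--Romanov~\cite{HR71}
obtained the $\hf$-estimate for $\db$ from a lemma of Hardy--Littlewood type.
We apply that idea to the $\cC^a$-norm in place of the sup norm, and this
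merges the separate $\cC^a$- and $\cC^{k+\hf}$-estimates of~\cite{GW2}
into one.

\medskip

The hypothesis $n\geq4$ is needed to discard one term of \eqref{nabla}. We
make no claim in dimension five, where Nagel--Rosay~\cite{NR89} found an
obstruction to homotopy formulas.

\section{Notation and normalization}\label{sec2}

Write $z=(z',z^n)$ and $r_z=(r_{z^1},\dots,r_{z^n})$, and let $r_\zeta$ be the
same vector at the point $\zeta$. We orient $M=\{r=0\}$ as the boundary of
$\{r<0\}$ and denote its surface measure by $dV$. A $(0,q)$-form $\varphi$ on
$M$ is an ambient $(0,q)$-form taken modulo $\db r$, and $|\varphi|$ is the
euclidean norm of its restriction to $T^{0,1}M$. For a matrix we add the norms
of the entries.

For continuous forms, $\dbm\varphi=\psi$ means that
\begin{equation}\label{weak}
\int_M\psi\wedge\gamma=(-1)^{q+1}\int_M\varphi\wedge\db\gamma
\end{equation}
for all $(n,n-2-q)$-forms $\gamma$ of class $\cC^1$ whose support meets $M$ in
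a compact set. This notion is invariant under biholomorphic maps. If a function
$f$, a form $\varphi$, and $\dbm f$, $\dbm\varphi$ are all continuous, then
\begin{equation}\label{leib}
\dbm(f\varphi)=\dbm f\wedge\varphi+f\,\dbm\varphi .
\end{equation}
For $f\in\cC^1$, replace $\gamma$ by $f\gamma$ in \eqref{weak}. The general
case follows by mollifying $f$ in a chart, since $T^{0,1}M$ is spanned by
$\cC^1$ vector fields. Here we use Friedrichs' lemma~\cite{Fr44}: if $X$ is a
$\cC^1$ vector field and $f,Xf\in L^2_{loc}$, then the mollifications $f_\nu$
satisfy $Xf_\nu\to Xf$ in $L^2_{loc}$.

\medskip
\noindent{\bf H\"older classes.}
Membership in $\cC^a$ or $\Lambda^b$ is always meant locally. The class
$\Lambda^b$ equals $\cC^b$ when $b$ is not an integer, and it is contained in
$\cC^{a}$ when $a<b$. For $0<\beta<2$, a compactly supported $\cC^k$ function
lies in $\Lambda^{k+\beta}$ if each of its $k$-th derivatives $w$ satisfies
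$|w(x+y)-2w(x)+w(x-y)|\leq C|y|^\beta$. See~\cite[Chapter~V, \S4]{St70}. On a
ball, boundedness in the $\cC^a$-norm is preserved by products, by reciprocals
of functions bounded away from zero, and by substitution of maps that are
bounded in $\cC^{a+1}$.

\medskip
\noindent{\bf Normalization.}
Let $\Omega$ be the convex domain $\{|z|<3,\ |z^n|<3/2\}$, and let
$e_1=(1,0,\dots,0)$.

\begin{lemma}\label{norm}
Let $M,\omega$ be as in Theorem~\ref{main}, let $p\in M$, and let $\kappa>0$.
There are holomorphic coordinates near $p$, ranging over a neighborhood of
$\ov\Omega$, in which $p=2e_1$, $M=\{r=0\}$, and
\begin{equation}\label{basic}
\bigl\|r-(|z|^2-4)\bigr\|_{\cC^2(\ov\Omega)}\leq\kappa,\qquad
\sup_{M\cap\Omega}|\omega|\leq\kappa .
\end{equation}
Moreover, $r\in\cC^{a+2}$ whenever $M\in\cC^{a+2}$.
\end{lemma}

\begin{proof}
After the usual quadratic change of coordinates, $p=0$ and $M$ is the zero set
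of $\rho=\rho_0+\hat\rho(z',\IM z^n)$, where $\rho_0=|z'|^2-\RE z^n$. Here
$\hat\rho$ is as smooth as $M$, and it vanishes at $0$ together with its
gradient and its second derivatives in $z',\ov{z'}$. Put
$T_\lambda z=(\lambda z',\lambda^2z^n)$. As $\lambda\to0$, we have
$\lambda^{-2}\rho\circ T_\lambda\to\rho_0$ in $\cC^2$ on compact sets. The
projective transformation
\[
F(z)=\Bigl(\frac{z'}{2-z^n}-e_1',\ \frac{2(2-z^1)}{2-z^n}\Bigr)
\]
is biholomorphic near $\ov\Omega$. It satisfies $F(2e_1)=0$ and
$|2-z^n|^2\rho_0\circ F=|z|^2-4$. Pull $M$ and $\omega$ back by
$G=T_\lambda\circ F$, and set $r=\lambda^{-2}|2-z^n|^2\rho\circ G$. Then
$r\to|z|^2-4$ in $\cC^2(\ov\Omega)$. Also $G^*\omega=O(\lambda)$, because
$dG=O(\lambda)$.
\end{proof}

From now on we assume \eqref{basic} with $\kappa$ small, and we put
\[
U=\{z\in M\cap\Omega\colon|z^n|<1\},\qquad\delta(z)=1-|z^n|^2 .
\]
Let $\cB_q$ be the Banach space of continuous $(0,q)$-forms on $U$ for which
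$\|\varphi\|_*=\sup_U\delta^{1/2}|\varphi|$ is finite. In sections~\ref{sec3}
and~\ref{sec4}, the constants $C,c$ and those implied by $\approx$ depend only
on $n$. A constant $C_L$ may also depend on a compact set $L\subset U$.

\section{A weighted Henkin homotopy formula}\label{sec3}

Define
\[
s=r_\zeta\cdot d\zeta,\quad s^*=-r_z\cdot d\zeta,\qquad
\Phi=r_\zeta\cdot(\zeta-z),\quad\Phi^*=-r_z\cdot(\zeta-z).
\]
For $0\leq\e\leq1$ put $\Phi_\e=\e+\Phi$ and $\Phi^*_\e=\e+\Phi^*$. Let
$\zeta,z\in U$, and let $r''$ be the real Hessian of $r$. Taylor's formula
and the definitions give
\begin{equation}\label{taylor}
\begin{gathered}
2\RE\Phi^*=\int_0^1(1-\theta)\,
r''\bigl(z+\theta(\zeta-z)\bigr)[\zeta-z,\zeta-z]\,d\theta,\\
\Phi+\Phi^*=(r_\zeta-r_z)\cdot(\zeta-z).
\end{gathered}
\end{equation}
By \eqref{basic} we get $\RE\Phi^*\geq|\zeta-z|^2/4$, and by symmetry the same
holds for $\RE\Phi$. Also $|\Phi+\Phi^*|\leq C|\zeta-z|^2$ and
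$s\wedge s^*=s\wedge(r_\zeta-r_z)\cdot d\zeta$. Hence
\begin{equation}\label{size}
|\zeta-z|+|s\wedge s^*|\leq C|\Phi|^{1/2},\qquad
|\Phi_\e|\approx|\Phi_\e^*|\approx\e+|\Phi| .
\end{equation}

Write $\db=\db_\zeta+\db_z$. The weight is $g=g_0+g_1$, where
\[
g_0=\frac{1-|\zeta^n|^2}{1-\ov{\zeta^n}z^n},\qquad
g_1=\frac{d\ov{\zeta^n}\wedge d\zeta^n}{(1-\ov{\zeta^n}z^n)^2}.
\]
With $W_\e=g_0\,\db s+\Phi_\e\,g_1$, the kernels are
\begin{equation}\label{ker}
K_q^\e=\frac{s\wedge s^*\wedge W_\e\wedge(\db s)^{n-3-q}\wedge(\db s^*)^q}
{\Phi_\e^{\,n-1-q}\,(\Phi^*_\e)^{q+1}},\qquad q=0,1 .
\end{equation}
We integrate in $\zeta$, after moving any $d\ov z$ to the right, and set
\[
P\varphi=c_n^{-1}\int_U\varphi\wedge K^0_0,\qquad
Q\psi=c_n^{-1}\int_U\psi\wedge K^0_1 .
\]
The constant $c_n\neq0$ depends only on $n$ and is fixed in Lemma~\ref{res}.

\begin{prop}\label{hom}
If $\varphi\in\cB_1$ and $\dbm\varphi\in\cB_2$, then
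$\varphi=\dbm P\varphi+Q\dbm\varphi$ on $U$.
\end{prop}

The proof is in Appendix~\ref{app}. The estimates of the next two sections do
not depend on it.

\section{The approximate Heisenberg transformation and the
$\cC^0$-estimate}\label{sec4}

Fix $z\in U$. By \eqref{basic} there is an index $j<n$ with
$|r_{z^j}|\geq1/n$. Define
\begin{equation}\label{eta}
\eta=(v,t),\qquad v=(\zeta^k-z^k)_{k\neq j}\in\cc^{n-1},\qquad t=\IM\Phi^* .
\end{equation}
The map $\zeta\mapsto(v,\Phi^*)$ is complex affine, and its linear part and
the inverse of that are bounded by $C$. In these coordinates, with
$\sigma=\RE\Phi^*$, we have $\pd_\sigma r=-2+O(|\zeta-z|)$. Thus
$\pd_\sigma r\leq-1$ on a ball $B_z\subset\Omega$ with center $z$ and radius
$c$. It follows that $M\cap B_z$ is a graph $\sigma=\sigma(\eta)$ with bounded
gradient. By this and \eqref{size}, on $U\cap B_z$ we have
\begin{equation}\label{N}
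dV\leq C\,d\eta,\qquad|\Phi|\geq cN,\qquad\text{where }N=|v|^2+|t| .
\end{equation}
Note that $\zeta^n-z^n$ is one of the coordinates $v$. This is the reason for
moving $M$ close to a sphere.

In $\cc^d\times\rr$, the volume of $\{N<\lambda\}$ is proportional to
$\lambda^{d+1}$. So $N^{-d-1/2}$ is locally integrable there. For $d=n-1$
we also get
\begin{equation}\label{model}
\int(\e+N)^{-n-b}\,d\eta\leq C\e^{-b},\qquad b=\tfrac12,\ 1 .
\end{equation}

\begin{lemma}\label{int}
Let $z\in U$, $0<\e\leq1$ and $b\in\{\hf,1\}$. Let $h\geq0$ be a measurable
function on the unit disc $\Delta$, with area measure $dS$. Then
\begin{gather*}
\int_U|\Phi|^{\hf-n}\,dV\leq C,\qquad
\int_U(\e+|\Phi|)^{-n-b}\,dV\leq C\e^{-b},\\
\int_Uh(\zeta^n)\,|\Phi|^{\frac32-n}\,dV\leq C\int_\Delta h\,dS .
\end{gather*}
\end{lemma}

\begin{proof}
On $U\cap B_z$ we use \eqref{N}. The first bound is the case $d=n-1$ above, and
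the second is \eqref{model}. For the third, integrate first with $\zeta^n$
fixed and use the case $d=n-2$. Off $B_z$ we have $|\Phi|\geq c$, so it remains
to see that $\int_Uh(\zeta^n)\,dV\leq C\int_\Delta h\,dS$. Such a bound holds
on each $U\cap B_w$, $w\in U$, by \eqref{N}, and at most $C$ of these sets
cover $U$.
\end{proof}

In particular, forms in $\cB_q$ are integrable on $U$. For $z$ in a compact set
$L\subset U$ the weight $g$ is bounded, so \eqref{size} gives
$|\pd_\e K_q^\e|\leq C_L(\e+|\Phi|)^{-n-1/2}$. By Lemma~\ref{int},
\begin{equation}\label{conv}
\int_U|K_q^\e-K_q^0|\,dV\leq C_L\,\e^{1/2},\qquad z\in L .
\end{equation}

\begin{prop}\label{sup}
The operators $P\colon\cB_1\to\cB_0$ and $Q\colon\cB_2\to\cB_1$ have norms
bounded by a constant depending only on $n$.
\end{prop}

\begin{proof}
Since $|1-\ov{\zeta^n}z^n|^2\geq\delta(\zeta)\delta(z)$, we obtain from
\eqref{size} and \eqref{ker}
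\[
\delta(\zeta)^{-\hf}|K_q^0|\leq C\delta(z)^{-\hf}|\Phi|^{\hf-n}
+Ch(\zeta^n)|\Phi|^{\frac32-n},\qquad
h(\tau)=\frac{(1-|\tau|^2)^{-\hf}}{|1-\ov\tau z^n|^2}.
\]
The mean of $|1-\ov\tau z^n|^{-2}$ over the circle $|\tau|^2=1-x$ is
$(1-|\tau z^n|^2)^{-1}$, which is at most $2/(x+\delta(z))$. Therefore
\[
\int_\Delta h\,dS\leq2\pi\int_0^\infty\frac{x^{-1/2}\,dx}{x+\delta(z)}
=2\pi^2\delta(z)^{-1/2},
\]
and the bounds follow from Lemma~\ref{int}. To see that the integrals are
continuous near a point $z_0$, split the form into a part with compact support
and a part vanishing near $z_0$. Use \eqref{conv} for the first part and
dominated convergence for the second.
\end{proof}

\section{The $\Lambda^{a+\hf}$-estimate}\label{sec5}

\begin{prop}\label{gain}
Let $a\geq0$ be real. If $r\in\cC^{a+2}$ and $\varphi\in\cB_1$ is of class
$\cC^a$ on $U$, then $P\varphi$ is of class $\Lambda^{a+\hf}$ on $U$.
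\end{prop}

\begin{proof}
In this proof the constants may depend on all the data, but not on $\e$ or
$\eta$. Fix $z_0\in U$. Let $\xi$ and $x$ be the coordinates of $\zeta$ and $z$
in a $\cC^{a+2}$ chart of $M$ centered at $z_0$. Define $\eta$ by \eqref{eta},
keeping the index $j$ chosen at $z_0$. The map $(\xi,x)\mapsto(\eta,x)$ is a
$\cC^{a+1}$ diffeomorphism near the origin. Its inverse $(\xi(\eta,x),x)$ is
defined near a product of closed balls $\ov B\times\ov{B'}$, and $\xi(0,x)=x$.
Take a $\cC^{a+2}$ cutoff function $\chi$ with small support, equal to $1$ near
$z_0$. After shrinking $B'$, we may assume that $\chi=1$ near $\ov{B'}$ and
that our diffeomorphism sends $\supp\chi\times B'$ into $B\times B'$.

Off the diagonal, $K_0^0$ depends on $z$ only as a smooth function of
$(z,r_z)$. Hence $P((1-\chi)\varphi)$ is of class $\cC^{a+1}$ on $B'$. By
\eqref{ker}, $P(\chi\varphi)$ is a finite sum of functions $u_0$, where
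\[
u_\e(x)=\int\frac{f(\xi,x)\,(r_{\zeta^l}-r_{z^l})}
{\Phi_\e^{\,n-1}\,\Phi_\e^*}\,d\xi,\qquad1\leq l\leq n .
\]
Here $f$ and $\pd_xf$ are of class $\cC^a$, because $W_0$ is holomorphic in
$z$, and $f$ vanishes for $\xi\notin\supp\chi$. By dominated convergence,
$u_\e\to u_0$ pointwise. Let $\|\cdot\|_a$ be the $\cC^a$-norm in $x\in B'$. We
claim that
\begin{equation}\label{HL}
\|\pd_xu_\e\|_a+\|\pd_\e u_\e\|_a\leq C\e^{-1/2},\qquad0<\e\leq1 .
\end{equation}

Differentiate once under the integral sign, with $\xi$ fixed, and only then
substitute $\xi=\xi(\eta,x)$. Each derivative in \eqref{HL} becomes a finite
sum of integrals over $\eta\in B$ of terms
\begin{equation}\label{terms}
\frac{\tilde f}{\Phi_\e^{\,n-1}\,\Phi_\e^*},\qquad
\frac{\tilde f\,(r_{\zeta^l}-r_{z^l})}{\Phi_\e^{\,n}\,\Phi_\e^*},\qquad
\frac{\tilde f\,(r_{\zeta^l}-r_{z^l})}{\Phi_\e^{\,n-1}\,(\Phi_\e^*)^2}.
\end{equation}
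The factors $\tilde f(\eta,x)$ include the Jacobian. They are independent of
$\e$ and of class $\cC^a$, since $\Phi$, $\Phi^*$, $r_\zeta-r_z$ and the
substitution are of class $\cC^{a+1}$.

Now fix $\eta\in B$ and regard everything as a function of $x$. If $w(\eta,x)$
is of class $\cC^{a+1}$ and vanishes at $\eta=0$, then
$w=\int_0^1\eta\cdot(\pd_\eta w)(\theta\eta,x)\,d\theta$, and so
$\|w\|_a\leq C|\eta|$. In particular,
\[
\|\zeta-z\|_a+\|r_\zeta-r_z\|_a\leq C|\eta|\leq CN^{1/2}.
\]
Since $r''\in\cC^a$, \eqref{taylor} yields
$\|\RE\Phi^*\|_a+\|\Phi+\Phi^*\|_a\leq CN$. The remaining part
$\IM\Phi^*=t$ does not depend on $x$. Thus $\Phi_\e/(\e+N)$ and
$\Phi^*_\e/(\e+N)$ are bounded in $\|\cdot\|_a$. They are bounded away from
zero by \eqref{size} and \eqref{N}, so that
\[
\|1/\Phi_\e\|_a+\|1/\Phi^*_\e\|_a\leq C(\e+N)^{-1}.
\]
Hence each term in \eqref{terms} has norm at most $C(\e+N)^{-n-1/2}$.
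Integrating in $\eta$ by \eqref{model}, we obtain \eqref{HL}.

Integration of \eqref{HL} in $\e$ gives
\[
\|u_0-u_\e\|_a\leq C\e^{1/2},\qquad\|u_\e\|_{a+1}\leq C\e^{-1/2}.
\]
These bounds persist when all $u_\e$ are multiplied by a fixed cutoff function
in $B'$. Write $a=k+\alpha$ with $k$ an integer and $0\leq\alpha<1$, and let
$w$ be a $k$-th derivative of $u_0=(u_0-u_\e)+u_\e$. Then
\[
|w(x+y)-2w(x)+w(x-y)|\leq C\e^{1/2}|y|^\alpha+C\e^{-1/2}|y|^{1+\alpha}.
\]
For $|y|\leq1$ take $\e=|y|$. The right side becomes $C|y|^{\alpha+1/2}$, and
so $u_0\in\Lambda^{a+\hf}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec6}

\noindent{\bf Existence.}
Use the coordinates of Lemma~\ref{norm}, and let $P,Q$ act on matrices
entrywise. By Proposition~\ref{sup}, matrices $A$ over $\cB_0$ and $E$ over
$\cB_1$ satisfy
\[
\|P(A\omega)\|_*\leq C\kappa\|A\|_*,\qquad
\|Q(E\wedge\omega)\|_*\leq C\kappa\|E\|_* ,
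\]
where $C$ depends only on $n$ and $m$. Choose $\kappa$ with $C\kappa\leq1/2$.
Then the sequence
\[
A_0=I,\qquad A_{j+1}=I-P(A_j\omega)
\]
converges in $\cB_0$. Its limit satisfies
\begin{equation}\label{fix}
A=I-P(A\omega),\qquad\|A-I\|_*\leq2C\kappa\|I\|_* .
\end{equation}
If $\kappa$ is small enough, $A$ is therefore invertible on the neighborhood
$U\cap\{|z^n|<1/2\}$ of $p$.

We show by induction that $E_j=\dbm A_j+A_j\omega$ lies in $\cB_1$. This is
clear for $E_0=\omega$. If it holds for $E_j$, then \eqref{leib} and the
integrability condition give
\[
\dbm(A_j\omega)=\dbm A_j\wedge\omega+A_j\omega\wedge\omega
=E_j\wedge\omega\in\cB_2 .
\]
So Proposition~\ref{hom} applies to $A_j\omega$. It gives
$\dbm A_{j+1}=-A_j\omega+Q(E_j\wedge\omega)$, that is,
\[
E_{j+1}=(A_{j+1}-A_j)\omega+Q(E_j\wedge\omega)\in\cB_1 .
\]
This identity also shows that $\|E_{j+1}\|_*\leq\hf\|E_j\|_*+o(1)$. Hence
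$E_j\to0$ in $\cB_1$, and passing to the limit in \eqref{weak} we get
$\dbm A=-A\omega$ on $U$.

\medskip
\noindent{\bf Regularity.}
Let $M\in\cC^{a+2}$ and $\omega\in\cC^a$, with $a\geq0$. If $A\in\cC^b$ for
some $b\in[0,a]$, then $A\omega\in\cB_1$ is of class $\cC^b$. By \eqref{fix}
and Proposition~\ref{gain}, $A\in\Lambda^{b+\hf}\subset\cC^{b+\frac14}$.
Starting from $b=0$, we reach $A\in\cC^a$ in finitely many steps, and one more
step gives $A\in\Lambda^{a+\hf}$. For an integer $a=k\geq0$, this class is
$\cC^{k+\hf}$. \qed

\appendix

\section{Derivation of the homotopy formula}\label{app}

Here we prove Proposition~\ref{hom}. For $\e>0$ put
\[
R^\e=k_\e\Gamma_\e,\qquad
k_\e=\frac{\e}{\Phi_\e^{\,n-1}(\Phi^*_\e)^2},\qquad
\Gamma_\e=(s^*-s)\wedge W_\e\wedge(\db s)^{n-3}\wedge\db s^* .
\]

\begin{lemma}\label{alg}
Let $\varphi$ be a continuous $(0,1)$-form with compact support in $U$, and let
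$\dbm\varphi$ be continuous. Then for $\e>0$
\begin{equation}\label{homeps}
\int_U\varphi\wedge R^\e
=\dbm\int_U\varphi\wedge K_0^\e+\int_U\dbm\varphi\wedge K_1^\e
\quad\text{on }U .
\end{equation}
\end{lemma}

\begin{proof}
Keep $M$, $\varphi$ and $\e$ fixed. In the kernels only, replace $r$ by smooth
functions tending to $r$ in $\cC^2$ near $\ov U$. Eventually $\Phi_\e$ and
$\Phi^*_\e$ have real part at least $\e/2$ on $U\times U$, and the kernels
converge uniformly on compact subsets of $U\times U$. The argument below does
not use that $r$ vanishes on $M$. So we may assume that $r$ is smooth.

Consider forms in $d\zeta,d\ov\zeta,d\ov z$ on a neighborhood of $U\times U$.
Let $\iota$ be contraction with $\sum(\zeta^k-z^k)\pd/\pd\zeta^k$. It
anticommutes with $\db$, so $\nabla=\iota-\db$ is an antiderivation with
$\nabla^2=0$. Hence $\nabla$ annihilates the even forms
\begin{gather*}
g=1-\nabla\frac{\ov{\zeta^n}\,d\zeta^n}{1-\ov{\zeta^n}z^n},\\
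D=\e+\nabla s=\Phi_\e-\db s,\qquad D^*=\e+\nabla s^*=\Phi^*_\e-\db s^* .
\end{gather*}
The inverse of $D$ is the finite sum $\sum_{k\geq0}\Phi_\e^{-k-1}(\db s)^k$,
and likewise for $D^*$. From
$\nabla(s\wedge s^*)=(D-\e)\wedge s^*-(D^*-\e)\wedge s$ we obtain
\begin{equation}\label{nabla}
-\nabla\,\frac{g\wedge s\wedge s^*}{DD^*}
=\frac{g\wedge s}{D}-\frac{g\wedge s^*}{D^*}
+\e\,\frac{g\wedge(s^*-s)}{DD^*}.
\end{equation}

Take the component of degree $n$ in $d\zeta$ and degree $1$ in $d\ov z$. On the
left, $\iota$ contributes nothing, as there are no forms of degree $n+1$ in
$d\zeta$. The form $g\wedge s/D$ contains no $d\ov z$. In $g\wedge s^*/D^*$,
the terms of degree $n$ in $d\zeta$ have degree $n-1$ or $n-2$ in $d\ov z$, and
$n-2\geq2$. What remains is
\[
\db_zK_0^\e+\db_\zeta K_1^\e=R^\e .
\]
Multiply on the left by $\varphi(\zeta)$ and integrate over $U$. In the first
term, $\db_z$ comes out of the integral without a change of sign, since
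$K^\e_0$ has even degree. To the second term apply \eqref{weak} with $q=1$.
This gives \eqref{homeps}.
\end{proof}

\begin{lemma}\label{res}
There is a constant $c_n\neq0$, depending only on $n$, such that
$\int_U\varphi\wedge R^\e\to c_n\varphi$ as $\e\to0$, pointwise and locally
boundedly on $U$, for every continuous $(0,1)$-form $\varphi$ with compact
support in $U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{int}, $\int_U|k_\e|\,dV\leq C$, which gives the local bound. Fix
$z$. Outside any neighborhood of $z$ we have $k_\e\to0$ uniformly. The form
$\Gamma_\e$ is continuous in $(\zeta,\e)$, and $W_0=\db s$ at $\zeta=z$. So it
suffices to compute two things: the value at $\zeta=z$ of
\[
\varphi\wedge(s^*-s)\wedge(\db s)^{n-2}\wedge\db s^*,
\]
and the limit $J$ of the integral of $k_\e$ over a coordinate neighborhood
of $z$.

The weight no longer appears, and $s,s^*,\Phi,\Phi^*$ are invariant under
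complex affine changes of coordinates. We may therefore assume that $z=0$ and
\[
r(\zeta)=-2\RE\zeta^n+|\zeta'|^2+\RE H(\zeta')
+O(|\zeta^n||\zeta|)+o(|\zeta|^2),
\]
where $H$ is a holomorphic quadratic form. By convexity,
$|H(\zeta')|\leq|\zeta'|^2$. Use $\zeta'$ and $t=\IM\zeta^n$ as coordinates
on $M$, with their Lebesgue measure.

On $T_0M$ we have $s^*-s=2\,d\zeta^n=2i\,dt$. Modulo $dt$ and
$\db r(z)=-d\ov{z^n}$, the form $\db s$ equals
$\Theta=\sum_{k<n}d\ov{\zeta^k}\wedge d\zeta^k$, and $\db s^*$ equals
$\sum_{k<n}d\zeta^k\wedge d\ov{z^k}$. Hence the required value is
\[
-\frac{2i}{n-1}\,dt\wedge\Theta^{n-1}\wedge\varphi(z).
\]
Here $dt\wedge\Theta^{n-1}$ is the oriented volume form of our coordinates,
times a non-zero constant depending only on $n$.

To find $J$, replace $(\zeta',t)$ by $(\e^{1/2}v,\e t)$. We have
$\Phi^*=\zeta^n$ and $\Phi+\Phi^*=(r_\zeta-r_z)\cdot\zeta$. So the expansion of
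$r$ shows that $\Phi_\e/\e\to\mu-it$ and $\Phi^*_\e/\e\to\mu^*+it$, where
\[
\mu^*=1+\tfrac12\bigl(|v|^2+\RE H(v)\bigr),\qquad\mu+\mu^*=2+|v|^2+H(v).
\]
Note that $\RE\mu=\mu^*\geq1$. By \eqref{size}, the rescaled integrand is
dominated by $C(1+|v|^2+|t|)^{-n-1}$. Taking the residue at $t=i\mu^*$, we
obtain
\[
J=\int_{\cc^{n-1}}\int_\rr\frac{dt\,dv}{(\mu-it)^{n-1}(\mu^*+it)^2}
=2\pi(n-1)\int_{\cc^{n-1}}\frac{dv}{(2+|v|^2+H(v))^n}.
\]
Replace $v$ by $e^{i\theta}v$ and average over $\theta$. By the mean value
property, this deletes $H$ from the last integral. Thus $J$ is positive and
depends only on $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hom}]
If $\varphi$ has compact support, let $\e\to0$ in \eqref{homeps} and use
\eqref{conv} and Lemma~\ref{res}.

In general, take a smooth function $\chi$ on $\rr$ that equals $0$ on
$(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\chi_\nu=\chi(\nu\delta)$. Then
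$\chi_\nu\varphi$ has compact support in $U$, and so
\[
\chi_\nu\varphi=\dbm P(\chi_\nu\varphi)+Q(\chi_\nu\dbm\varphi)
+Q(\db\chi_\nu\wedge\varphi).
\]
Let $z$ range over a compact set $L\subset U$, and let $\nu$ be large. For
$\zeta$ in $U_\nu=U\cap\{\delta\leq2/\nu\}$ we have $|K^0_q|\leq C_L$ and
$|g_0|\leq C_L/\nu$. The form $\db\chi_\nu$ is a multiple of $d\ov{\zeta^n}$ of
size $O(\nu)$. Hence $\db\chi_\nu\wedge g_1=0$, and
$|\db\chi_\nu\wedge K_1^0|\leq C_L$. It follows that on $L$
\begin{multline*}
|P((1-\chi_\nu)\varphi)|+|Q((1-\chi_\nu)\dbm\varphi)|
+|Q(\db\chi_\nu\wedge\varphi)|\\
\leq C_L\int_{U_\nu}(|\varphi|+|\dbm\varphi|)\,dV .
\end{multline*}
The right side tends to $0$, since $\varphi$ and $\dbm\varphi$ are integrable.
Letting $\nu\to\infty$ gives the formula.
\end{proof}

\end{document}
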